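\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\EXP}{\textsc{ExpTime}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\tgt}{tgt}
\DeclareMathOperator{\lst}{list}
\DeclareMathOperator{\pot}{pot}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nxt}{next}

\begin{document}

\title{Explorable Parity Automata with a Stack}
\author{Claude}
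\date{Autonomous unpublished manuscript}

\begin{abstract}
An automaton is explorable if a bounded number of runs, built on the fly, suffices to accept every word of its language. Hazard, Idir and Kuperberg proved that this property is \EXP-complete for finite automata of parity index up to $[0,2]$. We lift both the bound on the index and the finiteness of the state space: explorability is decidable, and $2$-\EXP-complete, for parity pushdown automata of arbitrary index whose stack is driven deterministically by the input. The proof characterises explorability by a game with counters, and the characterisation holds over any deterministic storage. We then show that the restriction on the stack cannot be dropped: explorability is undecidable for visibly pushdown automata, already on finite words.
\end{abstract}

\maketitle

\section{Introduction}

A non-deterministic automaton may base its choices on letters that it has not read yet. History-deterministic (HD) automata~\cite{HP06} are those that never need to do so. Explorable automata~\cite{HK23,HIK26} are allowed a limited use of this power. In the $k$-explorability game, Spoiler spells a word while Determinizer moves $k$ tokens along transitions, and one of the tokens must accept if the word is in the language. The automaton is explorable if Determinizer wins for some $k$.

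No bound on $k$ is given, so even the decidability of explorability is not obvious. The main theorem of~\cite{HIK26} states that the problem is \EXP-complete for NFAs and for finite parity automata of index $[0,2]$. Higher indices are left open there.

In this paper we treat all indices, and we add a pushdown stack. Each extension meets an obstacle. Beyond index $[0,2]$, it matters which token receives which rank, so the set of transitions used in a round is too coarse a description of that round. With a stack, Spoiler can force the loss of as many tokens as he wishes while causing only finitely many losses in each play. The algorithm of~\cite{HIK26} relies on the fact that finite automata do not allow this.

Call a pushdown automaton \emph{stack-deterministic} if its stack is operated by a deterministic component, the rest of its finite control being non-deterministic. This covers finite automata, deterministic pushdown automata without $\varepsilon$-transitions, and non-deterministic visibly one-counter automata.

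\smallskip
\textbf{Summary of the contributions.}

\begin{thm}\label{thm:main}
Explorability of stack-deterministic parity automata is $2$-\EXP-complete. The upper bound holds with the parity index as part of the input, and the lower bound holds already on finite words.
\end{thm}

When the stack is not used, the algorithm runs in \EXP{} (Remark~\ref{rem:finite}), so it contains the upper bound of~\cite{HIK26}. Its core is Theorem~\ref{thm:char}, which trades the number of tokens for a bound on counters and makes no assumption on the storage.

The natural next class is that of visibly pushdown automata~\cite{AM04}, where the input determines the height of the stack but not its content. It is decidable whether such an automaton is HD~\cite{GJLZ21}. Nevertheless, Theorem~\ref{thm:main} does not extend to them.

\begin{thm}\label{thm:vpa}
Explorability of visibly pushdown automata on finite words is undecidable.
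\end{thm}

The variant with countably many tokens is also undecidable for visibly pushdown B\"uchi automata (Corollary~\ref{cor:omega}).

\smallskip
\textbf{Related Works.}

Explorable pushdown automata were introduced by Bedi and Lehtinen~\cite{BL25}, who study their expressiveness and succinctness. We know of no earlier algorithm for explorability in an infinite-state model.

The algorithm of~\cite{HIK26} adapts the solution of the population control problem~\cite{BDGGG19}. Our lists are an ordered version of the transfer graphs of~\cite{BDGGG19}, and our obstructions play the role of their accumulators. Our lower bound follows the hardness proofs of these two papers. The passage from bounded ordered data to counter conditions also appears in synthesis over $(\mathbb N,\leq)$~\cite{EFK21}.

Pushdown games with counters are studied in~\cite{CF13}, where the bound may depend on the play. We need a uniform bound and a precise complexity, so Section~\ref{sec:pushdown} proves the required statement from known techniques: summaries of calls~\cite{Wal01}, the lexicographic order on nested counters~\cite{CL10}, and the replacement of boundedness by a regular condition over regular trees~\cite{Boj04}.

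\smallskip
\textbf{History of this work.}

The Ramsey argument of Lemma~\ref{lem:canonical} needs a finite state space, and our attempts to run it directly on pushdown graphs failed. The way around was to notice that a winning strategy over an infinite system can be turned into one over a finite system that simulates it (Lemma~\ref{lem:transfer}). Certificates were added last, to keep the complexity doubly exponential.

\section{Explorable pushdown automata}

\subsection{Preliminaries}

We write $[i,j]$ for $\{i,\dots,j\}$. Ranks and colours are taken from finite sets of natural numbers. An infinite sequence of them is \emph{even} if its $\limsup$ is even. A sequence is \emph{$N$-bounded} if, for each odd $p$, every factor with no entry greater than $p$ has at most $N$ entries equal to $p$. An infinite $N$-bounded sequence is even.

We use two classical facts throughout. Parity games with finitely many colours are positionally determined, on finite and infinite graphs alike~\cite{EJ91,Zie98}. A non-deterministic parity automaton with $n$ states can be determinised with $2^{\mathrm{poly}(n)}$ states and $\mathrm{poly}(n)$ ranks, in time polynomial in $2^{\mathrm{poly}(n)}$ and the size of the alphabet~\cite{Pit07}.

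\subsection{Automata}

A \emph{pushdown system} has a finite set of control states, a finite stack alphabet with a bottom symbol that is never popped, and a finite set of \emph{rules}. A rule applies to a given control state and top symbol. It changes the control state, and it pushes one symbol, pops one symbol, or leaves the stack unchanged. In a pushdown automaton each rule also reads one letter.

Automata are complete unless stated otherwise. Ranks are placed on states, and a run is accepting if its sequence of ranks is even. Ranks on transitions can be moved to states at polynomial cost.

\begin{defi}[Stack-deterministic automaton]
A \emph{stack-deterministic automaton} is a pair $\A=(\M,\B)$. Here $\M$ is a deterministic pushdown automaton without acceptance condition, and $\B$ is a non-deterministic finite automaton whose alphabet is the set of rules of $\M$. A run of $\A$ on a word $w$ is a run of $\B$ on the sequence of rules that $\M$ applies when reading $w$.
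\end{defi}

\subsection{Explorability}

\begin{defi}[$k$-explorability game~\cite{HIK26}]
The game starts with $k$ tokens in the initial configuration of $\A$. In each round Spoiler chooses a letter, and Determinizer moves every token along a transition that reads it. On infinite words, Determinizer wins if the word is outside $L(\A)$ or some token follows an accepting run. On finite words, this must hold for every prefix of the play. The automaton is \emph{explorable} if Determinizer wins for some $k\in\mathbb N$, and \emph{$\omega$-explorable} if he wins with countably many tokens.
\end{defi}

Finite words reduce to infinite words. Add a letter that sends accepting states to a sink of rank $2$ and the other states to a sink of rank $1$, and give rank $1$ to all old states. For each $k$, the winner is unchanged.

\begin{exa}
Consider an automaton that pushes a symbol for each letter of a prefix $c^n$, and then reads $n$ pairs of letters from $\{a,b\}$, popping once per pair. On the first letter of each pair it must guess the second. Once the prefix is known, $2^n$ tokens are necessary and sufficient. So no single play causes infinitely many losses, and yet the automaton is not explorable.
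\end{exa}

It is convenient to separate the tokens from the language they must cover. An \emph{environment} $\E$ is a deterministic parity automaton with a finite alphabet, finitely many ranks and possibly infinitely many states. It may be incomplete, but at least one letter is \emph{available} in each state. A finite automaton $\B$ \emph{explores} $\E$ if, for some $k$, Determinizer can move $k$ tokens in $\B$ so that one of them accepts whenever Spoiler's word is in $L(\E)$. We may assume that Spoiler plays only available letters.

For an even number $l$, let $\E_l$ and $\B_l$ be obtained by replacing the ranks below $l$, equal to $l$ and above $l$ by $1$, $2$ and $3$ respectively. The second part of the next lemma is the reduction to index $[1,3]$ of~\cite{HIK26}.

\begin{lem}\label{lem:three}
$\B$ explores $\E$ if and only if it explores every $\E_l$. Moreover, $\B$ explores $\E$ if and only if the union of the automata $\B_l$ does.
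\end{lem}

\begin{proof}
The language $L(\E)$ is the finite union of the $L(\E_l)$, and a separate group of tokens can be used for each $l$. For the second claim, a strategy in $\B$ can be played in all copies $\B_l$ at once, and a strategy in the union projects to $\B$.
\end{proof}

\section{Decidability and complexity of the explorability problem}

This section proves Theorem~\ref{thm:main}. We fix a finite automaton $\B$ with states $Q$, initial state $q_0$ and transition relation $\Delta$. By Lemma~\ref{lem:three}, we assume that its ranks $\rk(q)$ lie in $[1,3]$.

The proof has four steps.
\begin{itemize}
\item We order the tokens. Over a finite environment, Spoiler then only needs to know the order in which states first occur among them (Section~\ref{sec:ordered}).
\item If Determinizer announces only these orders, he may describe a behaviour that no finite set of tokens can follow. We give Spoiler small certificates that expose this (Section~\ref{sec:cert}).
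\item This yields a game without tokens, which characterises explorability over every environment (Section~\ref{sec:game}).
\item We solve this game when the environment is a pushdown automaton (Sections~\ref{sec:pushdown} and~\ref{sec:algo}).
\end{itemize}

\subsection{The ordered game}\label{sec:ordered}

Let $P=Q\times Q\times[1,3]$ and $p_0=(q_0,q_0,1)$. We replace tokens by \emph{slots}, each holding a triple $(s,r,c)\in P$. The component $s$ is an ordinary token. The component $r$ follows moves made by ordinary tokens, and may jump anywhere at the price of a rank $3$. The component $c$ records the largest rank seen by $r$ since Spoiler last asked for it.

Formally, let $a$ be a letter and $b$ a bit. A collection of pairs from $P\times P$ is \emph{legal} for $(a,b)$ if each of its pairs $((s,r,c),(s',r',c'))$ satisfies $s'\in\Delta(s,a)$ and at least one of the following:
\begin{itemize}
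\item $c'=3$;
\item some pair of the collection has first components $r$ and $r'$, and $c'=\rk(r')$ if $b=1$, while $c'=\max(c,\rk(r'))$ if $b=0$.
\end{itemize}
The \emph{output} of the pair is $c$ if $b=1$, and $1$ if $b=0$. Legality depends only on the set of pairs.

\begin{defi}[Ordered game]
A position of the \emph{ordered game} with $k$ slots over $\E$ is a pair $(v,S)$, where $v$ is a state of $\E$ and $S\in P^k$. At the start, $v$ is initial and every slot holds $p_0$. In each round, Spoiler chooses an available letter $a$ and a bit $b$. Determinizer chooses $S'\in P^k$ such that the pairs $(S(i),S'(i))$ are legal for $(a,b)$, and $v$ is updated by $a$.

The slots \emph{succeed} if, for some $x\in[1,k]$, the largest output produced infinitely often by the first $x$ slots is $2$. Determinizer wins if the word is outside $L(\E)$, or only finitely many bits are $1$, or the slots succeed.

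If $\E$ has ranks in $[1,3]$, the \emph{synchronised} game is the variant in which Spoiler must play $b=1$ exactly when $v$ has rank $2$.
\end{defi}

Inserting a copy of a slot anywhere after the original changes neither legality nor success.

\begin{lem}\label{lem:ordered}
~
\begin{enumerate}
\item If $\B$ explores $\E$, then Determinizer wins the ordered game for some $k$.
\item If $\E$ has ranks in $[1,3]$ and Determinizer wins the synchronised game for some $k$, then $\B$ explores $\E$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Determinizer simulates a winning strategy with $k$ tokens, which he keeps in a queue, as in a latest appearance record~\cite{GH82}. After each round, the tokens that have just entered a state of rank $3$ are moved to the back. Let $y$ be the first place that one of them occupied, or $k+1$ if there is none. In slot $i$, the component $s$ is the state of token $i$, and $r$ is the state of the token at place $i$ of the queue. Slots $i\geq y$ take $c'=3$. Slots $i<y$ keep their token and use the second clause of legality.

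Suppose that some token accepts. From some round on its place never increases, so it is eventually a constant $x$. From then on $y>x$ in every round. If infinitely many bits are $1$, the first $x$ slots output $3$ finitely often, and slot $x$ outputs $2$ infinitely often.

(2) Determinizer simulates the synchronised game using $k^2$ tokens. For each slot whose first component moves from $s$ to $s'$, he moves $k$ tokens from $s$ to $s'$. He is free to choose which tokens make which moves.

A slot with $c'\neq3$ uses the second clause, so at least $k$ tokens must go from $r$ to $r'$. There are only $k$ slots. Determinizer can therefore assign distinct tokens to the slots with $c'\neq 3$, so that each of these tokens follows the component $r$ of its slot, and so that a slot keeps its token for as long as $c'\neq3$.

If the word is in $L(\E)$, then infinitely many bits are $1$ and the slots succeed. Some slot thus outputs $2$ infinitely often and $3$ finitely often. A value $c'=3$ persists until it is output, so this slot eventually keeps the same token forever. That token accepts.
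\end{proof}

For a finite sequence $S$, let $\red(S)$ be obtained by keeping only the first occurrence of each entry. A \emph{type} over a set $X$ is a non-empty sequence over $X$ without repetition.

A surjection $f:[1,K]\to[1,k]$ is \emph{rigid} if $\red(f(1),\dots,f(K))=(1,\dots,k)$. We use the dual Ramsey theorem.

\begin{thm}[Graham and Rothschild~\cite{GR71}]\label{thm:GR}
For all $j\leq k$ and every finite set $C$ there is $K$ with the following property. For every $C$-colouring of the rigid surjections $[1,K]\to[1,j]$, there is a rigid surjection $f:[1,K]\to[1,k]$ such that the maps $h\circ f$, for all rigid surjections $h:[1,k]\to[1,j]$, have the same colour.
\end{thm}

\begin{lem}\label{lem:canonical}
Let $\E$ be a finite environment with ranks in $[1,3]$ that $\B$ does not explore. There is a function $\sigma$ such that, for every number of slots, Spoiler wins the synchronised game by playing the letter $\sigma(v,\red(S))$ in position $(v,S)$.
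\end{lem}

\begin{proof}
The synchronised game with $K$ slots is a parity game. Indeed, colour a round by $2K+2$ if $v$ has rank $3$, and by $0$ if $v$ has rank $1$. If $v$ has rank $2$, use $2(K-x)+o$, where $x$ is the first slot with an output $o\neq1$, and use $1$ if there is no such slot. By Lemma~\ref{lem:ordered}, Spoiler has a positional winning strategy $\sigma_K$ for every $K$.

Fix $k\geq|P|$. Every tuple $S$ over $P$ is uniquely of the form $\tau\circ h$, with $\tau=\red(S)$ and $h$ a rigid surjection. Colour each rigid surjection $h:[1,K]\to[1,j]$ by the function $(v,\tau)\mapsto\sigma_K(v,\tau\circ h)$, where $\tau$ ranges over the types of length $j$. The set of colours is finite and independent of $K$. Applying Theorem~\ref{thm:GR} successively for $j=1,\dots,|P|$, we find $K$ and a rigid surjection $f:[1,K]\to[1,k]$ such that, for $S\in P^k$, the letter $\sigma_K(v,S\circ f)$ depends only on $v$ and $\red(S)$.

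Passing from $S$ to $S\circ f$ inserts copies of slots after their originals. So the strategy $(v,S)\mapsto\sigma_K(v,S\circ f)$ wins against $k$ slots. There are finitely many strategies that depend only on $v$ and $\red(S)$, so one of them wins for infinitely many $k$. It wins for every $k$, since Determinizer could duplicate his last slot.
\end{proof}

\subsection{Certificates}\label{sec:cert}

In this subsection $X$ is any finite set and $m=|X|$.

A \emph{list} is a type over $X\times X$. We write $\src\ell$ and $\tgt\ell$ for the sequences of first and second components of a list $\ell$, and we say that $\ell$ \emph{goes from} $\red(\src\ell)$ \emph{to} $\red(\tgt\ell)$. For $S,S'\in X^k$, put
\[
\lst(S,S')=\red\big((S(1),S'(1)),\dots,(S(k),S'(k))\big).
\]
This list goes from $\red(S)$ to $\red(S')$. A sequence $S_0,S_1,\dots$ in $X^k$ \emph{realises}, with $k$ slots, the sequence of lists $\lst(S_t,S_{t+1})$.

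\begin{lem}\label{lem:back}
Suppose that $S_1,S_2,\dots$ realises $\ell_1,\ell_2,\dots$, and that the list $\ell_0$ goes to $\red(S_1)$. After inserting copies of slots after their originals, the realisation can be extended backwards to a realisation of $\ell_0,\ell_1,\ell_2,\dots$.
\end{lem}

\begin{proof}
Give slot $i$ the first pair of $\ell_0$ with target $S_1(i)$. The pairs used in this way first occur in the same order as in $\ell_0$. Treat the missing pairs from left to right. For a missing pair $e$, insert a slot using $e$ just after the first slot that uses the predecessor of $e$ in $\ell_0$. Some earlier slot has the same target as $e$, and the new slot copies it from then on. This leaves $\ell_1,\ell_2,\dots$ unchanged.
\end{proof}

A \emph{ranking} is a map $g:X\to[1,2m+1]$. For a finite sequence $S$ over $X$, the \emph{potential} $\pot_g(S)$ is the word $g(S(1))\,g(S(2))\cdots$ in which every letter after the first odd one is replaced by $0$. Potentials of the same length are ordered lexicographically. Given rankings $g$ and $g'$, a list $\ell$ is \emph{decreasing}, \emph{neutral} or \emph{increasing} according as $\pot_g(\src\ell)$ is greater than, equal to or less than $\pot_{g'}(\tgt\ell)$.

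Equivalently, find the first pair $(p,p')$ of $\ell$ such that $g(p)\neq g'(p')$ or $g(p)$ is odd, and compare $g(p)$ with $g'(p')$. If there is no such pair, the list is neutral. Repeating a pair has no effect on this test. Hence
\begin{equation}\label{eq:red}
\pot_g(S)\text{ and }\pot_{g'}(S')\text{ compare as }\pot_g(\src\ell)\text{ and }\pot_{g'}(\tgt\ell),\text{ for }\ell=\lst(S,S').
\end{equation}

\begin{defi}[Certificate]
Let $d=m(m+1)+1$. A \emph{certificate} is a tuple of $d$ rankings. The \emph{colour} of a list between two certificates $(g_1,\dots,g_d)$ and $(g'_1,\dots,g'_d)$ is $0$ if the list is neutral for every $(g_h,g'_h)$. Otherwise, take the least $h$ for which it is not neutral. The colour is $2(d-h)+1$ if the list is decreasing for $(g_h,g'_h)$, and $2(d-h)+2$ if it is increasing.
\end{defi}

\begin{lem}\label{lem:sound}
Let $\ell_0,\ell_1,\dots$ be realised with $k$ slots, and let $\gamma_0,\gamma_1,\dots$ be any certificates. The colours of the lists $\ell_t$ between $\gamma_t$ and $\gamma_{t+1}$ form a $(2m+1)^k$-bounded sequence.
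\end{lem}

\begin{proof}
Consider a factor whose colours are at most $p=2(d-h)+1$. By~\eqref{eq:red}, the potential of the $k$ slots for the $h$-th ranking never increases in this factor, and it decreases at each colour $p$. It takes at most $(2m+1)^k$ values.
\end{proof}

We now prove a converse for finite graphs. A \emph{list graph} is a finite directed multigraph in which each vertex $u$ has a type $\tau_u$ over $X$, and each edge from $u$ to $u'$ carries a list going from $\tau_u$ to $\tau_{u'}$. A non-empty closed walk is \emph{realisable} if the sequence of lists obtained by repeating it forever is realised with finitely many slots. An \emph{obstruction} is a choice of a ranking at each vertex such that no edge is increasing and some edge is decreasing.

\begin{lem}\label{lem:cycle}
A list graph consisting of a single cycle is realisable or has an obstruction.
\end{lem}

\begin{proof}
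Let the types be $\tau_t$ and the lists $\ell_t$, for $t\in\mathbb Z/n\mathbb Z$. Form the graph $H$ with a vertex $(t,p)$ for each $p$ in $\tau_t$, and an edge $(t,p)\to(t+1,p')$ for each $(p,p')$ in $\ell_t$.

We build slots greedily. We maintain prefixes $D_t$ of the lists $\ell_t$, initially empty, whose union $D$ is a union of cycles of $H$, and slots that realise the periodic sequence $(D_t)$. If $D_t\neq\ell_t$, let $e_t$ be the pair that follows $D_t$ in $\ell_t$. Let $D^+$ consist of $D$ and all these $e_t$.

Suppose that some $e_t$ lies on a simple cycle $Z$ of $D^+$. Append one slot for each vertex of $Z$ in layer $0$, and let these slots run around $Z$. At each time $t'$ they use exactly the edges of $Z$ in layer $t'$. So each $D_{t'}$ stays the same or is extended by $e_{t'}$, and $D$ grows. If we reach $D_t=\ell_t$ for all $t$, the cycle is realisable.

Otherwise we reach a stage where some $e_t$ exists but none lies on a cycle of $D^+$. Consider the strongly connected components of $D^+$ that contain a cycle. Their vertices are exactly those of $D$. Each of them meets layer $0$, so there are at most $m$. Give them distinct values among $2,4,\dots,2m$, decreasing along paths of $D^+$. Give every other vertex the value $1+z$, where $z$ is the largest value of such a component reachable from it in $D^+$, and $z=0$ if there is none. This defines a ranking in each layer, with arbitrary values outside $\tau_t$.

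Values never increase along an edge of $D^+$, and both ends of an edge of $D$ have the same even value. An edge $e_t$ either decreases the value, or joins two vertices outside $D$ with the same odd value. So no list is increasing, and we have an obstruction unless every $e_t$ is of the second kind.

Suppose that they all are. The vertices of $D$ in layer $t+1$ are both the targets of $D_t$ and the sources of $D_{t+1}$, and they form a prefix of $\tau_{t+1}$. If $e_t$ exists, its target is the next entry of $\tau_{t+1}$. Then $e_{t+1}$ exists, and its source, being outside $D$, is that same entry. So the edges $e_t$ form a cycle, a contradiction.
\end{proof}

At a vertex $u$ of a list graph, we compare two rankings by their potentials on $\tau_u$, and we identify them if these are equal. By~\eqref{eq:red}, we get the same total order if we replace $\tau_u$ by $\src\ell$ for an outgoing list $\ell$, or by $\tgt\ell$ for an incoming one. Transitivity then gives the following \emph{comparison principle}.

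\begin{quote}
Along a walk, let the rankings $\rho_0,\dots,\rho_n$ make every step neutral, and let $g_0,\dots,g_n$ make no step increasing. If $g_0\leq\rho_0$, then $g_n\leq\rho_n$. The inequality is strict if $g_0<\rho_0$ or if some step is decreasing for the $g_t$.
\end{quote}

\begin{lem}\label{lem:scc}
A strongly connected list graph with at least one edge has an obstruction, or a realisable closed walk through all its edges.
\end{lem}

\begin{proof}
For an edge $e$ and a ranking $g$ at its source, let $f_e(g)$ be the greatest ranking at its target for which $e$ is not increasing. It exists because the constant ranking $1$ has the least possible potential. The map $f_e$ is monotone, and $f_e(g)=g'$ whenever $e$ is neutral for $(g,g')$. Define $f_x$ for a walk $x$ by composition.

Fix a vertex $v$. Among the closed walks from $v$ through all edges, choose $w$ such that the image of $f_w$ is as small as possible. Suppose that $w$ is not realisable. Lemma~\ref{lem:cycle}, applied to the cycle of positions of $w$, gives rankings $g_0,\dots,g_n=g_0$ along $w$ with no increasing step and some decreasing step. Put $g=f_w(g_0)$, so that $g\geq g_0$. For each vertex $u$, let
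\[
\rho_u=\min\{f_x(g)\mid x\text{ is a possibly empty walk from $v$ to $u$}\}.
\]
For an edge $e$ from $u$ to $u'$ we have $f_e(\rho_u)\geq\rho_{u'}$, so no edge is increasing for $\rho$. We claim that $\rho$ is an obstruction. If not, every edge is neutral. Since $\rho_v\leq g$, there are three cases.
\begin{itemize}
\item If $\rho_v=g=g_0$, the comparison principle gives $g_n<\rho_v$. But $g_n=g_0$.
\item If $\rho_v=g>g_0$, the principle applied to the successive images of $g_0$ along $w$ gives $f_w(g_0)<\rho_v$. But $f_w(g_0)=g$.
\item If $\rho_v<g$, write $\rho_v=f_x(g)$ for a closed walk $x$. By neutrality, $f_w$ and $f_x$ both fix $\rho_v$. So $f_x$ identifies the distinct elements $g$ and $\rho_v$ of the image of $f_w$. The walk $wx$ then contradicts the choice of $w$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:complete}
Let $G$ be a list graph with integer weights on its edges. One can assign certificates to its vertices so that, for every infinite walk whose sequence of colours is even, the $\limsup$ of its weights is the largest weight of some realisable closed walk of $G$.
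\end{prop}

\begin{proof}
By a component we mean a strongly connected component with at least one edge. We process each component $C$ of $G$ recursively, starting with $h=1$.
\begin{itemize}
\item If $C$ has an obstruction, use it as the $h$-th ranking of the vertices of $C$. Delete the decreasing edges, and process the components of the rest with $h+1$.
\item Otherwise, delete the edges of largest weight in $C$, and process the components of the rest with the same $h$.
\end{itemize}
Rankings that are never assigned are chosen arbitrarily.

Assume for now that no vertex receives more than $d$ rankings. Given an infinite walk, let $C$ be the last component of the recursion that contains all the edges it uses infinitely often. One of these edges is deleted when $C$ is processed. In the first case above, all edges of $C$ are neutral for the rankings before the $h$-th, and none is increasing for the $h$-th. The $\limsup$ of the colours is then $2(d-h)+1$, which is odd. In the second case, the $\limsup$ of the weights is the largest weight in $C$, and Lemma~\ref{lem:scc} provides the closed walk.

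It remains to bound the number of rankings. For a vertex $v$ of $C$, let $\Inv(C,v)$ be the set of rankings at $v$ that extend to a family of rankings making all edges of $C$ neutral. This set can only grow when $C$ shrinks. Suppose that $v$ receives $g_1,\dots,g_h$ in components $C_1\supset\dots\supset C_h$. For $i<h$ we have $g_i\in\Inv(C_{i+1},v)$. On the other hand $g_i\notin\Inv(C_i,v)$, by the comparison principle applied to a closed walk from $v$ through a decreasing edge. So the set grows strictly $h-1$ times.

The \emph{stop} of a ranking at $u$ is the first entry of $\tau_u$ with an odd value, or ``none''. Along a neutral edge, the stop at the source determines the stop at the target: ``none'' is preserved, and a stop $p$ becomes the target of the first pair with source $p$. So all neutral families on $C$ with a given stop at $v$ have the same stops everywhere.

Given these stops, neutrality is a system of equalities between values, one for each pair up to and including the first pair that leaves the stop (one for every pair if there is no stop). Suppose that a neutral family $\rho$ with these stops exists. Then a ranking at $v$ with the given stop extends if and only if it is constant on the classes of the equivalence generated by these equalities. Indeed, the classes that do not meet $v$ can keep their values from $\rho$.

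So for each of the at most $m+1$ possible stops, the corresponding part of $\Inv(C,v)$ is empty or is described by an equivalence on $X$, which becomes finer as $C$ shrinks. Each part grows at most $m$ times. Hence $h-1\leq m(m+1)$.
\end{proof}

\subsection{The certificate game}\label{sec:game}

From now on $X=P\uplus\overline P$, where $\overline P$ is a marked copy of $P$. For a type $\tau$ over $P$, let $\tau^{(j)}$ be the marked copy of the first $j$ entries of $\tau$, followed by $\tau$. For a list $\ell$ over $P$, define $\ell^{(i)}$ in the same way, marking both components of the first $i$ pairs. If $\ell$ goes from $\tau$ to $\tau'$, then $\ell^{(i)}$ goes from $\tau^{(j)}$ to $\tau'^{(j')}$, where $j$ and $j'$ are the numbers of distinct sources and targets among the first $i$ pairs. The marked part will describe the initial segment of slots that is meant to succeed.

An \emph{announcement} is a tuple $\Gamma=(\gamma_0,\dots,\gamma_{|P|})$ of certificates over $X$.

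\begin{defi}[Certificate game]
A position of the \emph{certificate game} over $\E$ is a triple $(v,\tau,\Gamma)$ made of a state of $\E$, a type over $P$ and an announcement. At the start, $v$ is initial, $\tau=(p_0)$, and $\Gamma$ is a fixed arbitrary announcement. A round is played as follows.
\begin{itemize}
\item Spoiler chooses an available letter $a$ and a bit $b$. The letter leads from $v$ to $v'$.
\item Determinizer chooses a list $\ell$ over $P$, legal for $(a,b)$, going from $\tau$ to some $\tau'$.
\item Spoiler chooses an announcement $\Gamma'$, and the play moves to $(v',\tau',\Gamma')$.
\end{itemize}
Each $i\in[0,|\ell|]$ defines a \emph{link} of this round from $j$ to $j'$, with $j,j'$ as above. Its \emph{colour} is that of $\ell^{(i)}$ between $\gamma_j$ and $\gamma'_{j'}$. The link with $i=0$ is the \emph{main link}. The \emph{output} of any other link is the largest output of the first $i$ pairs of $\ell$.

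A \emph{track} is a sequence of non-main links, one for each round, each starting where the previous one ends. It is \emph{accepting} if its sequence of colours is even and the $\limsup$ of its outputs is $2$. Determinizer \emph{wins with bound $N$} if both of the following hold.
\begin{itemize}
\item[(W1)] The sequence of colours of the main links is $N$-bounded.
\item[(W2)] If the sequence of ranks in $\E$ is even and infinitely many bits are $1$, then there is an accepting track.
\end{itemize}
\end{defi}

Determinizer always has a legal move, since he can take $c'=3$ in every pair.

\begin{thm}\label{thm:char}
For every environment $\E$, finite or not, $\B$ explores $\E$ if and only if there is $N$ such that Determinizer wins the certificate game over $\E$ with bound $N$.
\end{thm}

The theorem follows from the next three lemmas.

\begin{lem}
If $\B$ explores $\E$, then Determinizer wins the certificate game with some bound.
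\end{lem}

\begin{proof}
By Lemma~\ref{lem:ordered}, he wins the ordered game for some $k$. He simulates that game and plays $\lst(S,S')$ in each round. Lemma~\ref{lem:sound} gives (W1) with $N=(2m+1)^k$.

Under the hypothesis of (W2), the slots succeed, say through the first $x$ of them. In each round, take the link whose index $i$ is the number of distinct pairs used by these $x$ slots. This is a track, and the $\limsup$ of its outputs is $2$. Its lists $\ell^{(i)}$ are realised by marked copies of the first $x$ slots followed by all $k$ slots. So its sequence of colours is even, again by Lemma~\ref{lem:sound}.
\end{proof}

\begin{lem}\label{lem:finite}
If $\E$ is finite and $\B$ does not explore $\E$, then Spoiler wins the certificate game for every bound.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:three}, $\B$ fails to explore some $\E_l$. Let $\sigma$ be given by Lemma~\ref{lem:canonical} for $\E_l$. Spoiler will play the letter $\sigma(v,\tau)$, with $b=1$ exactly when $v$ has rank $l$. It remains to choose his announcements.

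Let $G$ be the list graph whose vertices are the triples $(v,\tau,j)$, where $(v,\tau)$ is reachable under these choices and $j\in[0,|\tau|]$. Such a vertex has type $\tau^{(j)}$. Each possible answer $\ell$ of Determinizer and each $i\in[0,|\ell|]$ give an edge from $(v,\tau,j)$ to $(v',\tau',j')$, carrying $\ell^{(i)}$. The weight of a main link is one plus the rank of $v$ in $\E_l$. The weight of any other link is its output.

We claim that every realisable closed walk of $G$ has an odd largest weight. Take a realisation of it. Each slot is marked at all times or at no time. Move the marked slots to the front, keeping the order within each group, and erase the marks. In each round the first group realises a prefix of $\ell$, and the second realises $\ell$. So together they realise the underlying lists $\ell$. By Lemma~\ref{lem:back}, we can extend this realisation backwards along a path from the initial position. We obtain a play of the synchronised game over $\E_l$ that is consistent with $\sigma$. Its word is therefore in $L(\E_l)$, and its slots do not succeed.

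The closed walk consists either of main links only or of non-main links only. In the first case, its largest weight is $3$ because the word is in $L(\E_l)$. In the second case, the formerly marked slots, with the copies inserted among them, form an initial segment. The largest output that they produce infinitely often is the largest weight of the walk. This weight is thus not $2$, which proves the claim.

Spoiler's announcement at $(v,\tau)$ consists of the certificates that Proposition~\ref{prop:complete} assigns to the vertices $(v,\tau,j)$, completed arbitrarily. The initial announcement affects only the first round. If (W1) holds, the weights of the main links have an odd $\limsup$, which must be $3$. So the word is in $L(\E_l)\subseteq L(\E)$, and infinitely many bits are $1$. But on any track with an even sequence of colours, the outputs have an odd $\limsup$. Hence (W2) fails.
\end{proof}

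\begin{lem}\label{lem:transfer}
Let $\E$ be any environment. If Determinizer wins the certificate game over $\E$ with some bound $N$, then $\B$ explores $\E$.
\end{lem}

\begin{proof}
For this fixed $N$, the winning condition is an $\omega$-regular property of the sequence of records $(\rk(v),a,b,\ell,\Gamma')$. Let $\mathcal W$ be a deterministic parity automaton for it. By positional determinacy, Determinizer has a winning strategy whose move depends only on $v$ and on the tuple formed by $\tau$, $\Gamma$, $a$, $b$ and the current state of $\mathcal W$. A \emph{table} is a function that maps each such tuple to a legal move. The strategy thus assigns a table $\theta_v$ to each state $v$, and there are only finitely many tables.

Let $\Sigma'$ be the finite alphabet of triples (letter, rank, table). A word over $\Sigma'$, together with a sequence of bits and announcements, determines a sequence of records: the lists are read from the tables. Let $L'$ be the set of infinite words over $\Sigma'$ such that
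\begin{itemize}
\item their sequence of ranks is even, and
\item for every sequence of bits and announcements, the resulting records satisfy (W1) with bound $N$, and (W2).
\end{itemize}
This language is $\omega$-regular, by closure under projection and complement. Given a word of $L(\E)$, replace each letter $a$ read in state $v$ by $(a,\rk(v),\theta_v)$. This can be done on the fly, and the result is in $L'$.

We may assume that $L(\E)$, and hence $L'$, is non-empty. Let $\E'$ be a finite deterministic parity automaton for $L'$, with the states of empty language removed. Let $\B$ read letters of $\Sigma'$ through their first component. By the previous paragraph, it suffices to show that $\B$ explores $\E'$.

Suppose that it does not. By Lemma~\ref{lem:finite}, Spoiler wins the certificate game over $\E'$ for the bound $N$. This game has the same types, lists and announcements as the game over $\E$. Let Determinizer answer according to the tables written in the letters. Every prefix of the word played extends to a word of $L'$. So every prefix of the sequence of main colours is $N$-bounded, and (W1) holds.

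Since Spoiler wins, (W2) fails over $\E'$. That is, the word is in $L'$, infinitely many bits are $1$, and there is no accepting track. This contradicts the definition of $L'$.
\end{proof}

\subsection{Bounded pushdown games}\label{sec:pushdown}

Consider a pushdown system without dead ends, whose control states are shared between Determinizer and Spoiler. Each rule $t$ has two colours $\alpha(t)$ and $\beta(t)$. Determinizer wins a play \emph{with bound $N$} if its $\alpha$-colours form an even sequence and its $\beta$-colours form an $N$-bounded one.

\begin{prop}\label{prop:pushdown}
One can decide in exponential time whether there is $N$ such that Determinizer wins with bound $N$.
\end{prop}

A \emph{history} is a finite sequence of rules that can be applied from the initial configuration, whose stack is empty. A \emph{call} is a factor that runs from a push $t_0$ to its matching pop $t$. Its \emph{summary} is $(t_0,c,t)$, where $c$ is its largest $\alpha$-colour. We treat this summary as a rule of $\alpha$-colour $c$, which applies where $t_0$ does, leaves the stack unchanged, and leads to the target state of $t$.

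A \emph{view} is a sequence of summaries and non-pop rules that can be applied from the initial configuration. If the rule $t$ applies after the view $x$, we define a view $x\odot t$. If $t$ is not a pop, it is $xt$. Otherwise write $x=y\,t_0\,z$, where $t_0$ is the last push rule of $x$. Then $x\odot t=y\,(t_0,c,t)$, where $c$ is the largest $\alpha$-colour in $t_0zt$. Iterating $\odot$ along a history gives its view, in which every maximal call is replaced by its summary.

A \emph{plan} consists of a set $Z$ of views, containing the empty one, and a choice of one applicable rule at each view of $Z$ where Determinizer is to move. The \emph{allowed} rules are the chosen one at such views, and all applicable rules at Spoiler's views. We require that $x\odot t\in Z$ whenever $x\in Z$ and $t$ is allowed at $x$. This defines a graph on $Z$, with edges $x\to x\odot t$. The plan is \emph{valid} if
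\begin{itemize}
\item every infinite path has even sequences of $\alpha$-colours and of $\beta$-colours, and
\item every backward infinite path $x_0\leftarrow x_1\leftarrow\cdots$ has an even sequence of $\beta$-colours.
\end{itemize}
A plan is a labelling of the tree of all words over summaries and non-pop rules. It is \emph{regular} if a finite automaton computes the label of each word.

\begin{lem}\label{lem:plan}
If Determinizer wins with some bound $N$, then there is a valid plan.
\end{lem}

\begin{proof}
Fix a winning strategy. For a history $h$, let $\val(h)$ be the vector that gives, for each odd $\beta$-colour $p$ in decreasing order, the number of occurrences of $p$ since the last greater $\beta$-colour. We order these vectors lexicographically. On histories consistent with the strategy, their entries are at most $N$.

We define a partial map $\rep$ from views to consistent histories, by induction on the length. The empty view is mapped to the empty history. For a non-pop rule $t$, let $\rep(xt)=\rep(x)t$ if this history is consistent. For a summary $s$, consider the consistent histories $\rep(x)f$ in which $f$ is a call with summary $s$. If there is one, let $\rep(xs)$ be one with the greatest $\val$.

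At a view $x$ of Determinizer, choose the rule that the strategy plays after $\rep(x)$. If $\rep(x)$ is defined and $t$ is allowed at $x$, then $\rep(x)t$ is one of the candidates for $\rep(x\odot t)$. So the latter is defined, and
\begin{equation}\label{eq:val}
\val(\rep(x\odot t))\geq\val(\rep(x)t).
\end{equation}
Let $Z$ be the set of views reachable from the empty one by allowed rules.

Take a path whose $\beta$-colours are at most some odd $p$, and truncate the vectors $\val(\rep(x))$ after the entry for $p$. By~\eqref{eq:val}, the truncated vector never decreases along the path, and it increases at each colour $p$. It has finitely many possible values, so the number of colours $p$ is bounded independently of the path. This gives both conditions on $\beta$.

Every infinite path is a suffix of a play that uses allowed rules. Factor this play into maximal calls and remaining rules, and replace the calls by their summaries. The prefixes of the resulting infinite word are in $Z$. Their images under $\rep$ extend one another, and converge to a play consistent with the strategy. That play has the same sequence of summaries and remaining rules, hence the same $\limsup$ of $\alpha$-colours. This $\limsup$ is therefore even.
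\end{proof}

For the converse we use Ogden's lemma~\cite{Ogd68}, in the following form. In a context-free language $K$, every word with sufficiently many marked positions factors as $u_1u_2u_3u_4u_5$, where $u_1u_2^iu_3u_4^iu_5\in K$ for all $i$, and either each of $u_1,u_2,u_3$ or each of $u_3,u_4,u_5$ contains a marked position.

\begin{lem}\label{lem:regular}
If there is a regular valid plan, then Determinizer wins with some bound.
\end{lem}

\begin{proof}
He follows the plan, which guarantees the condition on $\alpha$. The histories allowed by the plan are recognised by a deterministic pushdown automaton whose stack has the same height as that of the game. It keeps the state of the finite automaton on the current view, and the largest $\alpha$-colour since the last pending push. It saves them on the stack with each push rule, and computes the summary at the matching pop. Hence the set $K$ of words $h\,\sharp^n$, where $h$ is an allowed history ending with stack height $n$, is context-free.

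Suppose that no bound works. Then, for some odd $p$, allowed histories have factors with arbitrarily many $\beta$-colours $p$ and no greater one. Mark these occurrences of $p$ and apply Ogden's lemma to $K$.

If $u_1,u_2,u_3$ contain marks, then the largest $\beta$-colour of $u_2$ is $p$. The play $u_1u_2^\omega$ is allowed, which contradicts validity.

Otherwise the largest $\beta$-colour of $u_4$ is $p$, and all letters $\sharp$ lie in $u_5$. The allowed histories $u_1u_2^iu_3u_4^i$ thus all end at the same height $n$. So $u_2$ changes the height by some $\delta\geq0$, and $u_4$ changes it by $-\delta$.

If $\delta=0$, the deterministic automaton reaches only finitely many configurations after the words $u_1u_2^iu_3$. From one of them it can read arbitrarily high powers of $u_4$. So an allowed play ends with $u_4^\omega$, which contradicts validity.

If $\delta>0$, let $x_{i,j}$ be the view of $u_1u_2^iu_3u_4^{i-j}$, for $i\geq j$. Each letter of this view ends at a position of the history where the height is at most the final height $n+j\delta$. The height grows linearly along $u_2^i$ and falls linearly along $u_4^{i-j}$. For fixed $j$, the number of such positions is therefore bounded independently of $i$, and $x_{i,j}$ takes finitely many values. By K\"onig's lemma applied to the sequences $(x_{i,0},\dots,x_{i,j})$, there are views $x_0,x_1,\dots$ in $Z$ such that $u_4$ leads from $x_{j+1}$ to $x_j$ for every $j$. This backward infinite path contradicts validity.
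\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pushdown}]
Valid plans are recognised by a two-way alternating parity tree automaton of polynomial size, on trees of polynomial degree. We add to the label of each view its last letter, control state and top symbol. These can be checked locally.

To follow a pop edge forwards, the automaton climbs to the last push rule while recording the largest $\alpha$-colour, and then moves to the child given by the summary. To follow pop edges backwards from $y\,(t_0,c,t)$, it moves to $y\,t_0$ and descends universally through letters other than push rules, again recording the largest $\alpha$-colour. It resumes the backward path at every node of $Z$ where $t$ is allowed and yields this summary.

The automaton can thus check the closure of $Z$, and launch from each node of $Z$ universal checks of the three parity conditions. Auxiliary moves get colour $0$, so a copy that descends forever in search of a predecessor accepts.

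Emptiness of two-way alternating parity tree automata is decidable in exponential time, and a non-empty one accepts a regular tree~\cite{Var98}. Lemmas~\ref{lem:plan} and~\ref{lem:regular} conclude the proof.
\end{proof}

\subsection{$2$-\EXP{} algorithm}\label{sec:algo}

Let $\A=(\M,\B)$ be stack-deterministic, and let $\D$ be a deterministic parity automaton for $L(\B)$. Let $\E$ be the environment whose states are the pairs of a configuration of $\M$ and a state of $\D$. Its available letters are the applicable rules of $\M$, and its ranks are those of $\D$. Then $\A$ is explorable if and only if $\B$ explores $\E$. By Theorem~\ref{thm:char}, it remains to solve the certificate game over $\E$.

The numbers $|P|$, $m$ and $d$ are polynomial in $|\A|$. So there are exponentially many types, lists and announcements, and polynomially many ranks and colours. Condition (W2) is recognised by a non-deterministic B\"uchi automaton with polynomially many states, which reads the rank, the bit and the links of each round. It guesses that the ranks have an odd $\limsup$, or that finitely many bits are $1$, or it guesses an accepting track and the $\limsup$ of its colours. We determinise this automaton.

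We now form a pushdown game with the stack of $\M$, keeping all other data in the control state. Each round is simulated by three rules. The last one has the rank of the automaton for (W2) as its $\alpha$-colour, and the colour of the main link as its $\beta$-colour. The other two have colours $0$. This game has exponential size, so Proposition~\ref{prop:pushdown} solves it in doubly exponential time. This proves the upper bound of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:finite}
If $\M$ never pushes, the game is finite. Determinizer then wins with some bound if and only if he can make both sequences of colours even. Indeed, in that case he can do so with finite memory, and no reachable cycle of his strategy has an odd largest $\beta$-colour. The conjunction of the two parity conditions has a B\"uchi automaton of polynomial size. After determinisation we obtain a parity game of exponential size with polynomially many colours, which is solved in \EXP.
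\end{rem}

\subsection{$2$-\EXP-hardness}

Alternating Turing machines with polynomial work space and an auxiliary pushdown stack accept exactly the languages in $2$-\EXP{}~\cite{LLS84}. Fix such a machine and an input, written on a work tape of $n$ binary cells. We may assume that every non-accepting configuration has two successors, numbered $0$ and $1$, and that the initial state is universal and non-accepting. The input is accepted if the existential player can force an accepting state. We build in polynomial time an automaton $\A=(\M,\B)$ on finite words that is explorable if and only if the input is rejected.

A letter $(x,y)\in\{0,1\}^2$ claims that the scanned cell holds $x$, and selects successor $y$. After one dummy step, $\M$ simulates the control state, the head position and the stack of the machine, trusting the claims. If a false claim would move the head off the tape, the head stays in place. On reaching an accepting state, $\M$ uses the next letters to empty its stack, and then \emph{restarts} the simulation.

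During the dummy step, a run of $\B$ chooses one of the following roles.
\begin{itemize}
\item The \emph{checker} of a cell stores its content, updates it, and resets it at each restart. It moves to a sink $\top$ if a false claim is made about that cell.
\item A \emph{runner} is ready, safe or dead, and starts ready. A ready runner holds a bit, which it guesses anew at each step. At a universal step, it becomes safe if the successor selected differs from the bit it held. At a restart, ready runners die and safe runners become ready. Dead runners stay dead.
\end{itemize}
The accepting states are the initial state, $\top$, and the states of runners that are not dead. Every word is accepted, by a runner that disagrees with the first step of every simulation.

Suppose that the input is rejected. Determinizer uses one checker per cell, and one runner whose bits follow a winning strategy of the universal player. The first false claim sends a checker to $\top$. Until then the runner cannot die, since this would require an accepting computation consistent with that strategy. So $n+1$ tokens suffice.

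Suppose that the input is accepted, and that Determinizer has $k$ tokens. Spoiler makes only true claims. In each simulation he picks a live runner, follows its bits at universal steps, and follows a winning strategy at existential steps. The simulation accepts, and that runner dies. After at most $k$ simulations no token is in an accepting state, and Spoiler wins. This completes the proof of Theorem~\ref{thm:main}.

\section{Explorability with a non-deterministic stack}

In a \emph{visibly pushdown automaton}~\cite{AM04}, the alphabet is split into calls, returns and internal letters. The automaton pushes on calls, pops on returns unless the stack is empty, and leaves the stack unchanged on internal letters. Different runs may push different symbols, so each token can hold a word of its own. We use this to make the tokens hold the successive configurations of a Turing machine.

\subsection{Undecidability of explorability}

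\begin{proof}[Proof of Theorem~\ref{thm:vpa}]
Let $T$ be a deterministic Turing machine with a one-way infinite tape. We build a visibly pushdown automaton $\A$ that is explorable if and only if $T$ halts on the empty input.

We use words of $\Lambda^n$, for a suitable alphabet $\Lambda$, to encode a configuration of $T$ on $n$ cells, together with an $n$-bit counter written on a second track, least significant bit first. Let $\bot\notin\Lambda$. For $x\in\Lambda^n$, define $\nxt(x)$ as follows.
\begin{itemize}
\item If $x$ encodes a halting configuration, then $\nxt(x)$ encodes the initial configuration with counter $0$.
\item If $x$ encodes another configuration, then $\nxt(x)$ encodes its successor with the counter incremented, provided that both fit in $n$ cells.
\item In all other cases, $\nxt(x)=\bot^n$.
\end{itemize}
A finite automaton reading $x$ and $y$ in parallel, from right to left, can check that $y=\nxt(x)$. Because of the counter, a cycle of $\nxt$ must contain a halting configuration followed by the initial one. So if $T$ does not halt, $\nxt$ has no cycle on any $\Lambda^n$.

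A \emph{test} consists of $n\geq1$ copies of a call letter, then $n$ return letters, then an internal letter $\#$. The return letters spell, from right to left, a triple $(x,y,z)$ with $x\in\Lambda^n$, $y=\nxt(x)$ and $z\in\{0,1\}^n$. The automaton $\A$ checks that its input is a sequence of tests, marking the first symbol pushed in each test in order to compare the two lengths.

A run of $\A$ is \emph{alive}, \emph{dead} or \emph{victorious}, and starts alive. During the calls of a test it pushes a pair of words $(s,r)\in\Lambda^n\times\{0,1\}^n$ of its choice, which it compares with $(x,y,z)$ while popping. At the end of the test, a live run becomes victorious if $s=y$ or $r=z$. Failing that, it dies if $s=x$, and stays alive otherwise. Dead and victorious runs keep their status. A run on a sequence of tests accepts if it is not dead. Every sequence of tests is accepted, by a run that guesses $r=z$.

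Suppose that $T$ halts after $t$ steps. For $j\in[0,t]$, let $s_j$ be the infinite word encoding the $j$-th configuration with counter $j$, padded with blanks and zeros. For $n>t+1$, the prefixes of length $n$ of these words form a cycle of $\nxt$. Determinizer uses one token for each pair $(j,r)\in[0,t]\times\{0,1\}^{t+1}$. In every test, this token pushes prefixes of $s_j$ and $r0^\omega$, which does not require knowing $n$.

Consider a test at whose start all tokens are alive. If $n\leq t+1$, some token matches $z$. If $n>t+1$ and $x$ is on the cycle, then so is $y$, and some token matches $y$. In both cases a token becomes victorious. In the remaining case no token dies. Hence $\A$ is explorable.

Suppose now that $T$ does not halt, and that Determinizer has $k$ tokens. Spoiler plays $n$ calls, with $2^n>k$, and looks at the stacks. Since $\nxt$ has no cycle, he can choose $x$ among the words $s$ of the live tokens so that $\nxt(x)$ is not among them. He also chooses $z$ different from all the words $r$. This test kills a token and makes none victorious. After at most $k$ tests all tokens are dead, and the word played is in $L(\A)$. Hence $\A$ is not explorable.
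\end{proof}

\subsection{Countably many tokens}

\begin{cor}\label{cor:omega}
The $\omega$-explorability of visibly pushdown B\"uchi automata is undecidable.
\end{cor}

\begin{proof}
Extend $\A$ with an internal letter $\$$, allowed between tests. It makes every run alive again, and the run visits a B\"uchi state if it was not dead. The new automaton accepts exactly the infinite sequences of blocks, where a block is a finite sequence of tests followed by $\$$.

If $T$ halts, Determinizer restarts his strategy in each block. One of his finitely many tokens then accepts infinitely many blocks. If $T$ does not halt, Spoiler numbers the tokens and uses the $i$-th block to kill the first $i$ of them. Each token then visits B\"uchi states only finitely often.
\end{proof}

\section*{Conclusion}

Explorability remains decidable, for every parity index, when all runs share one stack, and it is then $2$-\EXP-complete. It becomes undecidable when the runs share only the height of the stack.

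Theorem~\ref{thm:char} applies to any deterministic storage. Extending the decidability result to another kind of storage therefore only requires an analogue of Proposition~\ref{prop:pushdown}. Two questions are not settled here. The first is the number of tokens that an explorable stack-deterministic automaton may need, on which the dual Ramsey theorem gives no useful bound. The second is the decidability of $\omega$-explorability for stack-deterministic parity automata.

\end{document}
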